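\documentclass[aps,amsmath,amssymb]{revtex4}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pmax}{\pi_{\max}}

\begin{document}

\title{Metabasins from returns to Inherent Structures:
       optimal bounds for any landscape with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the probability $C(t)$ of finding a glassy system in its
initial inherent structure (IS) measures the presence of metabasins, in any
landscape with a stochastic dynamics obeying detailed balance. To each
partition of configuration space we assign the correlation $M(t)$ predicted
by the metabasin picture, in which the system is in equilibrium inside a
block and never returns after leaving it. Every partition gives $M\le C$. We
construct a single partition, independent of time, with $M\ge C^2$ up to a
power of $\ln C$, at all times until $C$ approaches the weight of the
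heaviest basin. No separation of time scales is assumed, the constants are
universal, and the exponent 2 is optimal. A stretched exponential decay of
$C$ therefore implies metabasins that decay with the same exponent. We obtain
a sharp, size independent criterion for these to involve more than one IS,
and show that the model of traps does not meet it. We also show that the IS
correlation functions cannot tell whether the metabasins are bounded by
energy barriers.
\end{abstract}

\maketitle

\section{Introduction}

The configuration space of a supercooled liquid splits into the basins of the
local minima of the potential energy, or Inherent Structures (IS)
\cite{StWe83}. At low temperature a trajectory moves back and forth among a
group of minima for a long time, and such groups are called metabasins
\cite{St95,DoHe03}. Their status is still debated. Similar trajectories occur
in models with a trivial energy landscape \cite{BeGa03}, the confinement may
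be entropic \cite{BaBiRe21}, and minima that look unrelated can be linked by
frequent returns \cite{DuCaBa26}.

Fabricius and Stariolo \cite{FaSt03} approached the question through two
probabilities: that of being in the initial IS at time $t$, and that of never
having left it. In simulations of a Lennard-Jones mixture the first has a
slow stretched exponential tail. The difference of the two has a peak which
rises on cooling, whereas it falls in a lattice model of traps. They read
this as evidence of spatial confinement and left two explanations open,
metabasins or a reduced dimension of the accessible space. The argument
compares two particular models, and does not say what a given return
probability implies about an unknown landscape.

General constructions of metastable states usually start from a separation of
time scales or from the limit of zero temperature
\cite{GaSc98,BEGK02,AlWi12}. Given such a separation, the trace of the
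evolution operator counts the states \cite{BiKu01}. A stretched exponential
offers no such separation. Random spanning forests provide partitions without
it \cite{ACGM17}, but they are aimed at intertwining relations rather than at
the probability of staying in a block. The closest results come from graph
theory. A large trace implies that there is \emph{one} small set which is
hard to leave \cite{ABS10,ODWi12}. Higher order Cheeger inequalities turn $k$
slow modes into $k$ disjoint sets \cite{LOT14}, and in their recent sharp
form \cite{Li26} the conductances are $O(\sqrt{\lambda_k\ln k})$. There the
factor $\ln k$ cannot be removed, and in a glass it is proportional to the
number of particles. These results concern one time scale at a time and do
not involve the weights of the basins.

Here we show that the return probability is equivalent, up to a square, to
the existence of a decomposition into metabasins. The bounds hold for
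arbitrary weights and rates, their constants do not depend on the number of
states, and one decomposition serves for all the relevant times. To our
knowledge no two-sided result of this kind was available.

In section \ref{def} we define the correlation functions and state the
theorem. In section \ref{proof} we construct the metabasins and discuss large
systems. In section \ref{models} we study three model landscapes, which show
what the theorem can and cannot detect. Section \ref{final} contains our
conclusions.

\section{Time correlation functions and metabasins}
\label{def}

Let $X_t$ be an irreducible continuous time Markov chain on a finite set of
configurations, in detailed balance with a probability distribution $\pi$.
The configurations are divided into basins $a$, with indicator functions
$1_a$ and weights $\pi_a$. We write $\pmax$ for the largest weight. This
covers a master equation between IS, where each basin is a single state, and
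Monte Carlo dynamics on an arbitrarily fine grid.

Put $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$ and $H_tf(x)=\E_xf(X_t)$. For a
set $B$, let $H_t^B$ be the same operator for the process killed when it is
outside $B$. Both are self-adjoint. The function $u_B(t)=H^B_t1$ is the
probability of staying in $B$ up to time $t$, as a function of the starting
point. Probabilities without a subscript refer to a start in equilibrium. The
functions $C_{IS}$ and $C_{IS}^{(rem)}$ of Ref.~\cite{FaSt03} are
\begin{equation}
C(t)=\sum_a\langle 1_a,H_t1_a\rangle ,\qquad
R(t)=\sum_a\langle 1_a,H^a_t1_a\rangle .
\end{equation}
By the spectral theorem $C$ is a positive mixture of decaying exponentials.
It is therefore convex and log-convex, and it decreases from $1$ to
$\sum_a\pi_a^2\le\pmax$. In particular
\begin{equation}
C(t')\ge C(t)^{t'/t}\qquad\text{for } t'\ge t .
\label{logconvex}
\end{equation}

Given a partition $\PP$ of the configurations into blocks $B$, we define
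\begin{equation}
M_\PP(t)=\sum_{B\in\PP}\ \sum_a
\frac{\langle 1_a,u_B(t/2)\rangle^2}{\pi(B)} .
\label{M}
\end{equation}
To interpret it, choose a block with its equilibrium weight and place two
independent replicas in it. Then $M_\PP(t)$ is the probability that they
start in the same basin and that both remain in the block for a time $t/2$.
It is a nonincreasing function of $t$. If each block equilibrates at once and
is left at a rate $k_B$, it becomes
\begin{equation}
M_\PP(t)=\sum_B\pi(B)\,Y_B\,e^{-k_Bt},\qquad Y_B=\sum_a\pi(a|B)^2 ,
\end{equation}
which is the prediction of the metabasin picture for $C(t)$. Here $1/Y_B$ is
the effective number of IS in the block. Thus $M_\PP$ is large only if there
are disjoint blocks, of appreciable total weight, that are both long lived
and small.

For a master equation, the partition into single IS gives $M_\PP=R$. More
generally, a block contained in one basin contributes at most
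$\|u_B(t/2)\|^2=\langle1,H^B_t1\rangle$, so that
\begin{equation}
\text{the blocks contained in a single basin contribute at most $R(t)$ to }
M_\PP(t).
\label{single}
\end{equation}
Splitting a block into its connected components cannot decrease $M_\PP$, by
the Cauchy--Schwarz inequality. All blocks below may therefore be taken
connected.

\medskip
\noindent{\bf Theorem.} {\em Write $C=C(t)$ and $L=3+\ln(1/C)$.

(a) Every partition satisfies $M_\PP(t)\le C$ at all times.

(b) For each $t>0$ there is a partition with
\begin{equation}
M_\PP(t)\ge\frac{C^2}{(10L)^5}.
\end{equation}
If $C\ge2/3$ there is also one with $M_\PP(t)\ge(3C-2)^2$.

(c) There is a single partition such that
\begin{equation}
M_\PP(t)\ge\frac{C^2}{(10L)^8}
\qquad\text{for all $t$ with}\quad C\ge(11L)^6\,\pmax .
\end{equation}

(d) The bounds in (b) and (c) become false if $C^2$ is replaced by $C^\gamma$
with $\gamma<2$, whatever the constants and the powers of $L$.}
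\medskip

Some restriction on the times in (c) is needed, because $M_\PP(t)\to0$ as
$t\to\infty$ for every partition with more than one block. When the basins
have equal weights, the restriction only excludes the final approach of $C$
to its plateau.

For a master equation with $n$ states of equal weight, $nC(t)={\rm Tr}\,H_t$,
and $nM_\PP(t)$ is the sum over blocks of the probability of staying in the
block for a time $t$. The theorem then gives a version of the counting of
metastable states \cite{BiKu01} that needs no spectral gap.

\section{Landscapes with detailed balance}
\label{proof}

Part (a) is the usual way of bounding a return probability by a survival
probability (see e.g.\ Ref.~\cite{CoGr97}). Keeping only the trajectories
that stay in their initial block, and using Cauchy--Schwarz on each block,
\begin{equation}
C(t)\ge\sum_{B,a}\langle1_a,H^B_t1_a\rangle
=\sum_{B,a}\|H^B_{t/2}1_a\|^2
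\ge\sum_{B,a}\frac{\langle1,H^B_{t/2}1_a\rangle^2}{\pi(B)}=M_\PP(t).
\end{equation}

For the lower bounds we attach a confining region to every basin. These
regions overlap, so we keep a sparse random selection of them and remove the
overlaps. Level sets of the heat kernel were used to find small sets in
Refs.~\cite{ABS10,ODWi12}, and random selection is a standard tool of graph
partitioning \cite{CKR05,LOT14}. The point here is to follow whole
trajectories through both steps, including exponentially rare ones, and to
lose only logarithms in doing so.

\subsection{The region around a basin}

Fix $t>0$ and a threshold $\theta>0$, and define
\begin{equation}
\psi_a=\frac1t\int_0^tH_v1_a\,dv ,\qquad B_a=\{x:\psi_a(x)>\theta\}.
\end{equation}
So $B_a$ consists of the configurations from which the system is expected to
spend more than a fraction $\theta$ of the next interval $t$ in the basin
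$a$. This resembles the rule of Doliwa and Heuer \cite{DoHe03}, who require a
probability of return above one half, but our threshold may be very small.
Since $\langle1,\psi_a\rangle=\pi_a$, we have
\begin{equation}
\pi(B_a)\le\pi_a/\theta .
\label{volume}
\end{equation}
Let $A$ be the event that the trajectory stays, throughout $[0,t/2]$, in the
region of its initial basin. Put
\begin{equation}
U_a=\langle1_a,u_{B_a}(t/2)\rangle/\pi_a ,\qquad
U=\Pr(A)=\sum_a\pi_aU_a .
\end{equation}

\medskip
\noindent{\bf Lemma 1.} {\em Let $\ell\ge3$ and $C(t)\ge e^{-\ell}$. There is
a threshold $\theta\le1/\ell$ for which}
\begin{equation}
\theta U\ge\frac{C(t)}{20\,\ell^2},\qquad\text{\em and hence}\qquad
U\ge\frac{e^{-\ell}}{20\,\ell}.
\label{lemma1}
\end{equation}

\noindent{\em Proof.} Let $h=t/\ell$ and
\begin{equation}
f_a=\frac1h\int_{t/2}^{t/2+h}H_v1_a\,dv ,\qquad
g_a=\frac1h\int_{t/2}^{t/2+h}H^{B_a}_v1_a\,dv .
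\end{equation}
The sum $\sum_a\|f_a\|^2$ is the average of $C(v+v')$ over
$v,v'\in[t/2,t/2+h]$. Convexity and Eq.~(\ref{logconvex}) give
\begin{equation}
\sum_a\|f_a\|^2\ge C(t+h)\ge C(t)^{1+1/\ell}\ge C(t)/e .
\label{norm}
\end{equation}

Let $T$ be the first time at which the process is outside $B_a$. The
difference $f_a-g_a$ counts only time spent in $a$ after $T$ and before
$t/2+h\le t$. By the strong Markov property,
\begin{equation}
f_a(x)-g_a(x)\le\frac1h\,\E_x\Big[1_{T\le t}\int_T^{T+t}1_a(X_v)\,dv\Big]
=\ell\,\E_x\big[1_{T\le t}\,\psi_a(X_T)\big]\le\ell\theta .
\end{equation}
Thus $g_a\ge(f_a-\ell\theta)_+$. On the other hand, self-adjointness gives
$\langle1,H_v^{B_a}1_a\rangle=\langle1_a,u_{B_a}(v)\rangle\le\pi_aU_a$ for
$v\ge t/2$. Therefore
\begin{equation}
U(\theta)\ge\sum_a\langle1,(f_a-\ell\theta)_+\rangle .
\end{equation}
We integrate over $\theta$, using $0\le f_a\le1$ and Eq.~(\ref{norm}):
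\begin{equation}
\int_0^{1/\ell}U(\theta)\,d\theta\ge\frac1{2\ell}\sum_a\|f_a\|^2
\ge\frac{C(t)}{2e\ell}.
\end{equation}
Since $U\le1$, the range $\theta<\theta_0=C(t)/(4e\ell)$ accounts for at most
half of this lower bound. On the remaining range,
$\int_{\theta_0}^{1/\ell}d\theta/\theta=\ln[4e/C(t)]\le1.8\,\ell$. So for some
$\theta$ in that range $\theta U\ge C(t)/(7.2\,e\,\ell^2)$, and $7.2\,e<20$.
\hfill$\square$

\subsection{Overlaps between regions}

Let $\nu$ be the number of regions $B_b$ that the trajectory meets during
$[0,t/2]$. We need to control $\nu$ on rare events, which we do with a
restart argument in the manner of Khas'minskii \cite{Kh59}.

\medskip
\noindent{\bf Lemma 2.} {\em Let $t,\theta>0$ and $\ell\ge3$. For any event
$F$ of probability $p\ge e^{-\ell}/(20\ell)$,}
\begin{equation}
\E[\nu\,1_F]\le15\,\ell\,p/\theta .
\label{lemma2}
\end{equation}

\noindent{\em Proof.} Applying the strong Markov property at the hitting time
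$T_b$ of $B_b$,
\begin{equation}
\theta\,{\Pr}_x(T_b\le t/2)\le\E_x\big[1_{T_b\le t/2}\,\psi_b(X_{T_b})\big]
\le\frac1t\int_0^{3t/2}H_v1_b(x)\,dv .
\label{hit}
\end{equation}
Summing over $b$ gives $\E_x\nu\le3/(2\theta)$. Hence
$\Pr_x(\nu>3/\theta)\le1/2$ for every starting point $x$.

Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time at which the piece
of trajectory begun at $\sigma_k$ has met more than $3/\theta$ regions. By
the strong Markov property, $\Pr(\sigma_k\le t/2)\le2^{-k}$. If
$\sigma_k>t/2$, the interval $[0,t/2]$ is covered by $k$ pieces
$[\sigma_i,\sigma_{i+1})$, each meeting at most $3/\theta$ regions. It
follows that $\Pr(\nu>3k/\theta)\le2^{-k}$, and
\begin{equation}
\E[\nu1_F]\le\frac3\theta\sum_{k\ge0}\min(p,2^{-k})
\le\frac{3p}\theta\Big(3+\log_2\frac1p\Big).
\end{equation}
The last bracket is at most $\ell\log_2e+\log_2(160\,\ell)\le5\ell$.
\hfill$\square$

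\subsection{Metabasins at a given time}
\label{fixed}

Take $\theta$ from Lemma 1 with $\ell=L$. Retain each region independently
with probability $\delta$. Let $B_a'$ be what is left of $B_a$ after removing
all the other retained regions, and let $U_a'$ be defined like $U_a$ with
$B_a'$ in place of $B_a$. The retained $B_a'$ are disjoint. Together with the
rest of configuration space they form a partition $\PP$.

In Eq.~(\ref{M}) we keep only the term of $B_a'$ with its own basin $a$.
Using Eq.~(\ref{volume}) and $U_a'^2\ge U(2U_a'-U)$,
\begin{equation}
M_\PP(t)\ge\theta\sum_{a\ \rm retained}\pi_aU_a'^2
\ge\theta U\,(Z-2\Lambda),
\label{ZL}
\end{equation}
where
\begin{equation}
Z=\sum_{a\ \rm retained}\pi_a(2U_a-U),\qquad
\Lambda=\sum_{a\ \rm retained}\pi_a(U_a-U_a')\ge0 .
\end{equation}
We denote averages over the selection by a bar. Clearly
$\overline Z=\delta U$. A trajectory contributes to $\Lambda$ only if it
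belongs to $A$, its own region is retained, and so is another region that it
meets. By independence and Lemma 2,
\begin{equation}
\overline\Lambda\le\delta^2\,\E[\nu1_A]\le15L\,\delta^2U/\theta .
\end{equation}
With $\delta=\theta/(60L)$ we get $\overline\Lambda\le\delta U/4$, and then
\begin{equation}
\overline{M_\PP(t)}\ge\frac{(\theta U)^2}{120L}\ge\frac{C^2}{48000\,L^5}.
\end{equation}
Some selection does at least as well as the average, which proves the first
bound in (b).

For the second bound take $\theta=1/2$. Since $\sum_a\psi_a=1$, the regions
are already disjoint. At the exit from $B_a$ we have $1-\psi_a\ge1/2$.
Repeating Eq.~(\ref{hit}) with $1-1_a$ in place of $1_b$, and averaging over
the starting point, we find
\begin{equation}
\frac{1-U}2\le\frac1t\int_0^{3t/2}[1-C(v)]\,dv
\le\frac32\,[1-C(3t/4)]\le\frac32\,[1-C(t)] .
\end{equation}
So $U\ge3C-2$. By Cauchy--Schwarz, $M_\PP(t)\ge U^2/\sum_a\pi(B_a)\ge U^2$.

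\subsection{One set of metabasins for all times}

We now select regions on all time scales at once. Let $J$ be the largest
integer with
\begin{equation}
65000\,J^6e^J\pmax\le1 .
\label{J}
\end{equation}
We may assume $J\ge3$, since otherwise no time satisfies the condition in
(c), as will be seen at the end. For $j=3,\dots,J$ define $t_j$ by
$C(t_j)=e^{-j}$. These times exist because $C(\infty)\le\pmax<e^{-J}$, and
they increase with $j$. Lemma 1 at time $t_j$ with $\ell=j$ gives a threshold
$\theta_j$, regions $B_{a,j}$ and an event $A_j$ of probability $U_j$, with
$\theta_jU_j\ge e^{-j}/(20j^2)$.

Retain all the regions independently, those of level $j$ with probability
\begin{equation}
\delta_j=\theta_j/(64j^4).
\end{equation}
From a retained region of level $j$ remove all the other retained regions of
levels $i\ge j$, so that longer times have priority. The resulting sets are
disjoint, and we complete them to a partition $\PP$. Keeping only the blocks
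of level $j$, Eq.~(\ref{ZL}) holds at time $t_j$ with the corresponding
variables $Z_j$ and $\Lambda_j$.

A trajectory of duration $t_j/2$ meets no more regions of level $i\ge j$ than
its continuation up to $t_i/2$. We can thus apply Lemma 2 to the regions of
level $i$, with $F=A_j$ and $\ell=j$. Since
$\sum_{i\ge j}i^{-4}\le2/(3j^3)$ for $j\ge3$,
\begin{equation}
\overline{\Lambda_j}\le\delta_j\sum_{i\ge j}\delta_i\,
\frac{15\,j\,U_j}{\theta_i}\le\frac{10}{64j^2}\,\delta_jU_j .
\end{equation}
By Markov's inequality, the probability that $\Lambda_j>\delta_jU_j/8$ for
some $j$ is at most $\frac54\sum_{j\ge3}j^{-2}<1/2$.

Next, $Z_j$ is a sum of independent terms with mean $\delta_jU_j$. Its
variance is at most $4\pmax\delta_jU_j$, because
$\sum_a\pi_a(2U_a-U)^2\le4U$ at every level. By Chebyshev's inequality and
Eq.~(\ref{J}), the probability that $Z_j<\delta_jU_j/2$ for some $j$ is at
most
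\begin{equation}
\sum_{j=3}^J\frac{16\,\pmax}{\delta_jU_j}
\le20480\,\pmax\sum_{j=3}^Jj^6e^j\le32400\,\pmax J^6e^J<\frac12 .
\end{equation}
There is therefore a selection for which none of these events occurs. For
this selection, simultaneously for all $j$,
\begin{equation}
M_\PP(t_j)\ge\frac{\theta_j\delta_jU_j^2}4
=\frac{(\theta_jU_j)^2}{256\,j^4}\ge\frac{e^{-2j}}{102400\,j^8}.
\end{equation}

Finally let $t$ satisfy $C\ge(11L)^6\pmax$, and put $j=\lfloor L\rfloor\ge3$.
Then $e^{-3}C\le e^{-j}<C$. As $65000\,e^3<11^6$, this $j$ satisfies
Eq.~(\ref{J}), so $j\le J$. Moreover $t\le t_j$, whence
\begin{equation}
M_\PP(t)\ge M_\PP(t_j)\ge\frac{e^{-6}C^2}{102400\,L^8}\ge\frac{C^2}{(10L)^8}.
\end{equation}
This proves (c). Part (d) is proved in section \ref{plane}.

\subsection{Size dependence}
\label{size}

Both $C$ and $R$ factorize over independent subsystems, and the data of
Ref.~\cite{FaSt03} are consistent with $\ln C$ being proportional to the
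number of particles $N$. Consider then a sequence of samples with
\begin{equation}
-\ln C(t)=N\varphi(t)+o(N),\qquad -\ln R(t)=N\varphi_R(t)+o(N),\qquad
\pmax\le e^{-sN}.
\end{equation}
The powers of $L$ are now subextensive. The partition of part (c) satisfies
\begin{equation}
\varphi(t)-o(1)\le-\frac1N\ln M_\PP(t)\le2\varphi(t)+o(1)
\qquad\text{whenever }\varphi(t)<s .
\label{extensive}
\end{equation}
If $\varphi(t)=(t/\tau)^\beta$ in a range of such times, the decay of $M_\PP$
lies between two stretched exponentials with the same $\beta$, of time scales
$\tau$ and $2^{-1/\beta}\tau$. By part (a), no partition gives a slower decay
than $C$. The exponent of the long time regime is thus the exponent of a
fixed family of metabasins.

To decide whether these metabasins involve more than one IS, define
\begin{equation}
\rho(t)=\frac{\ln C(t)}{\ln R(t)}\le1 .
\end{equation}
By Eqs.~(\ref{single}) and (\ref{extensive}), {\em if
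$\varphi/\varphi_R=\lim_N\rho$ is smaller than $1/2$, all but an
exponentially small fraction of $M_\PP(t)$ comes from blocks that extend over
several basins.}

The ratio $\rho$ does not change when a system is replaced by $k$ independent
copies of itself, while the peak of $C-R$ disappears. Indeed a return takes
two jumps, so $C-R=O(t^2)$, and $C(t)\le C(1)^{\min(t,1)}$ by log-convexity.
Hence $C^k-R^k\le k(C-R)C^{k-1}=O(1/k)$, uniformly in $t$.

As an illustration, the exponents fitted in Ref.~\cite{FaSt03} at $T=0.55$
are $0.83$ at short times, where $C\simeq R$, and $0.28$ at long times. If
$R$ continues along the first law, then $\rho\propto t^{-0.55}$ beyond the
crossover, and $\rho$ drops below $1/2$ at about $3.5$ times the crossover
time. This estimate relies on that extrapolation, and on a stochastic
description of the molecular dynamics.

\section{Three model landscapes}
\label{models}

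\subsection{The model of traps}

A walker on $\mathbb Z^d$ waits at site $z$ for an exponential time of mean
$\tau_z\ge1$ and then jumps to a random neighbour \cite{MoBo96}. The $\tau_z$
are independent and quenched, with $\Pr(\tau_z>u)=u^{-T/T_0}$. Let
$\epsilon=T/T_0-1$ lie in $(0,1)$. In equilibrium the initial trap has the
density $\epsilon\,\tau^{-1-\epsilon}$, and so for $t\ge1$
\begin{equation}
e^{-1}t^{-\epsilon}\le R(t)\le\Gamma(1+\epsilon)\,t^{-\epsilon}.
\label{trapR}
\end{equation}

It is well known that returns multiply the time spent in a trap by a lattice
Green function \cite{BeCe06}. We use this in the form of an inequality. Let
$S_n$ be the simple random walk started at the origin. The return probability
$p_t(z,z)$ decreases with $t$, and all waiting times have mean at least $1$,
so
\begin{equation}
t\,p_t(z,z)\le e\int_0^\infty e^{-v/t}p_v(z,z)\,dv\le\tau_z\,G(t),\qquad
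G(t)=e\sum_{n\ge0}\frac{\Pr(S_n=0)}{(1+1/t)^n}.
\end{equation}
Here $G\ge e$ is bounded for $d\ge3$ and is $O(\ln(2+t))$ for $d=2$. The
probability of having left $z$ by time $t$ is at most $t/\tau_z$. Therefore
the probability of having left and being back is at most
$\min(G\tau_z/t,\,1,\,t/\tau_z)$. Averaging over the initial trap,
\begin{equation}
C(t)-R(t)\le\epsilon\Big(\frac Gt\Big)^{\epsilon}
\Big(\frac1{1-\epsilon}+\ln G+1\Big).
\label{trapD}
\end{equation}
For $t\le1$ the bound $t/\tau_z$ alone gives $C-R\le\epsilon$.

Taking the maximum over $t$, the peak is $O(\epsilon)$ for $d\ge3$ and
$O(\epsilon\ln(1/\epsilon))$ for $d=2$, as $T\to T_0$. In the second case we
used $\sup_{y\ge0}e^{-\epsilon y/2}\ln(1+y)=O(\ln(1/\epsilon))$ with
$y=\ln t$. So the peak, which was seen to fall in Ref.~\cite{FaSt03}, in fact
vanishes at the transition. Equations (\ref{trapR}) and (\ref{trapD}) also
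give $\rho(t)\to1$ as $t\to\infty$, for all $d\ge2$. Single traps already
account for the exponent of $C$, and the criterion $\rho<1/2$ is not met at
long times.

\subsection{A landscape where the square is needed}
\label{plane}

The square in the theorem can be forced by basins that share their
surroundings. Take the projective plane of prime order $q\ge3$. It has
$n=q^2+q+1$ points and $n$ lines. Each line contains $q+1$ points, each point
lies on $q+1$ lines, and two distinct lines meet in exactly one point. Put
$r=\ln q>1$ and $m=n^2$.

We attach one deep IS to each point and a cloud of $m$ shallow IS to each
line. From a point the system jumps at rate $r$ to a random state in the
cloud of a random line through that point. From a state of a cloud it jumps
at rate $1$ to a random point of its line, and at rate $r$ to a random state
of the same cloud. Detailed balance holds with weight $w=1/[n(1+r)]$ for a
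point and $rw/m$ for a state of a cloud.

Fix $t=2$. All exit rates lie between $r$ and $r+1$, so
$e^{-2}q^{-2}\le R(2)\le q^{-2}$. One way to return is to start at a point,
leave it before time $1$, jump from the cloud back to the same point during
$[2-1/r,2]$, and stay there. This gives
\begin{equation}
C(2)\ge\frac1{1+r}\cdot\Big(1-\frac1q\Big)\cdot\frac{e^{-2}}{r\,(q+1)}
\cdot e^{-1}\ge\frac1{81\,q\,r^2}.
\label{planeC}
\end{equation}

We claim that every partition has
\begin{equation}
M_\PP(2)=\sum_B\sum_{x\in B}\frac{\pi(x)^2\,u_B(1)(x)^2}{\pi(B)}
\le\frac8{q^2}.
\label{planeM}
\end{equation}
Let a block $B$ contain $p$ points and a fraction $\alpha_l$ of the cloud of
each line $l$. Put $\alpha=\sum_l\alpha_l$, so that $\pi(B)=w(p+r\alpha)$.
There are three kinds of terms.

{\em Points.} To survive, a point $z\in B$ must not jump or must make its
first jump into $B$. Its survival probability is thus at most $(1+y_z)/q$,
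with $y_z=\sum_{l\ni z}\alpha_l$. Now $(1+y)^2\le5+2(y^2-y)$, and
$y_z^2-y_z$ is at most the sum of $\alpha_l\alpha_{l'}$ over ordered pairs of
distinct lines through $z$. Each pair meets only once, so
$\sum_{z\in B}(1+y_z)^2\le5p+2\alpha^2$. The points of $B$ therefore
contribute at most $w(5+2\alpha/r)/q^2$. At most $n$ blocks contain a point,
and their values of $\alpha$ add up to at most $n$. The total is at most
$(5+2/r)/[(1+r)q^2]\le4/q^2$.

{\em Cloud states in blocks with $p\ge1$.} Here $\pi(x)/\pi(B)\le r/m$, so
the total is at most $r/m\le1/q^2$.

{\em Cloud states in blocks with $p=0$.} By the first jump again, the
survival probability in the cloud of $l$ is at most $1/q+\alpha_l$. Since
$\pi(B)\ge rw\alpha_l$, this cloud contributes at most
$(rw/m)(2/q^2+2\alpha_l^2)$ in the block $B$. It meets at most $m$ blocks,
and their $\alpha_l^2$ add up to at most $1$. Summing over the lines gives at
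most $2/q^2+2/m\le3/q^2$. This proves Eq.~(\ref{planeM}).

Equations (\ref{planeC}) and (\ref{planeM}) exclude any exponent $\gamma<2$
as $q\to\infty$. The condition in (c) holds at $t=2$ for large $q$, because
$\pmax<q^{-2}$. This proves part (d).

Combining Eq.~(\ref{planeM}) with part (b) shows that $C(2)=q^{-1+o(1)}$, so
$\rho(2)\to1/2$. Yet no partition gives more than $60\,R(2)$. Hence $1/2$ is
also the largest threshold below which $\rho$ guarantees that metabasins do
much better than single IS.

\subsection{The same correlations with and without barriers}

The metabasins of the theorem are defined by their size and their lifetime.
One may ask whether $C$ and $R$ also reveal that they are enclosed by
barriers. They do not.

Consider a flat landscape: a finite connected bipartite network of more than
two minima, each left at rate $1$ according to a reversible jump matrix $K$.
A periodic lattice of even side in any dimension is an example. Odd powers of
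$K$ have zero diagonal, so
\begin{equation}
R(t)=e^{-t},\qquad
C(t)=e^{-t}\sum_x\pi(x)\big(e^{tK}\big)_{xx}
=e^{-t}\sum_\xi\mu_\xi\cosh(\xi t).
\label{flat}
\end{equation}
Here $\xi\in[0,1]$ runs over the absolute values of the eigenvalues of $K$,
and the spectral weights $\mu_\xi>0$ add up to one.

Now build a second landscape. For each $\xi$ take $m$ pairs of minima, each
minimum with weight $\pi=\mu_\xi/(2m)$. The system jumps to the other member
of its pair at rate $\xi$. It escapes at rate $1-\xi$, to a minimum $y$ drawn
from the whole landscape with probability proportional to $\pi(y)(1-\xi_y)$.
These rates obey detailed balance. The pairs with $\xi=1$ are closed, and
reproduce the plateau of the finite network.

An escape lands in a given pair with probability $O(1/m)$. The probability of
being in the initial minimum without having escaped is
\begin{equation}
e^{-(1-\xi)t}\,\frac{1+e^{-2\xi t}}2=e^{-t}\cosh(\xi t).
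\end{equation}
So both functions agree with Eq.~(\ref{flat}) up to $O(t/m)$.

The pairs that dominate at long times have $\xi$ close to $1$, and they are
metabasins in the strictest sense. Their residence times are exponential,
there is no return after an escape as $m\to\infty$, and with Arrhenius rates
the outer barrier exceeds the inner one by $T\ln[\xi/(1-\xi)]$. Any flat
lattice, of any dimension, is therefore indistinguishable through $C$ and $R$
from a landscape of activated metabasins.

\section{Summary and conclusions}
\label{final}

We have shown that, under detailed balance, the probability of returning to
an IS can always be accounted for by metabasins. One fixed partition of
configuration space reproduces $-\ln C(t)$ within a factor of two, up to
logarithmic corrections, and no partition overestimates $C(t)$. The factor
two is optimal. The metabasins involve several IS once $\ln C/\ln R$ is below
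$1/2$ in a large system. This criterion does not depend on the size of the
sample or on a comparison with a reference model.

For dynamics of this kind, these results answer the question left open in
Ref.~\cite{FaSt03}. If metabasins are understood as small, disjoint, long
lived regions, then a reduced dimension is not an alternative to them: slow
returns imply such regions, whatever their origin. If metabasins are required
to be enclosed by energy barriers, then $C$ and $R$ cannot decide between the
two scenarios, since both can produce the same functions.

Two limitations should be noted. The proofs use a Markov dynamics with
detailed balance, so they apply to Newtonian trajectories only insofar as
their slow motion admits such a description. Also, the numerical constants
are large. Apart from the bound for $C\ge2/3$, the lower bounds are
informative about exponents and large systems, and not as estimates for a
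sample of a hundred particles. It would be interesting to know whether the
powers of $L$ can be removed, and how the regions $B_a$ compare with the
metabasins found in simulations.

\end{document}
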